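\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\<{{\langle}}
\def\>{{\rangle}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\s{\sigma}
\def\g{\gamma}
\def\Hom{{\rm Hom}}

\begin{document}

\title{On Sharpness of Twisted Tropical Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Suciu have asked whether the twisted Alexander invariants of all integral representations of a group determine its Bieri--Neumann--Strebel invariant, and whether representations with infinite image ever give a better bound than those with finite image. The answers are no and yes, in every degree. Hyperbolic groups, linear over $\Z$, are constructed for which the complement of the invariant is any given rational polyhedral set and no representation detects any point of it. Others are constructed for which the bound is attained by a representation in ${\rm SL}_n\Z$, but by none of smaller rank and, when $n\ge2$, by none with virtually solvable image.
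\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification: Primary 20F65; Secondary 20J05, 57M07.}}

\section{Introduction}

Let $G$ be a finitely generated group, and let $S(G)$ be the sphere of rays $[\chi]$ spanned by nonzero homomorphisms $\chi:G\to\R$. Form the Cayley graph of $G$, with an edge from $g$ to $gs$ for each member $s$ of a finite generating set. The {\it Bieri--Neumann--Strebel invariant} $\Sigma^1(G)$ consists of those $[\chi]$ for which the vertices with $\chi(g)\ge0$ span a connected subgraph. It does not depend on the generating set, and an epimorphism $\chi:G\to\Z$ has finitely generated kernel exactly when both $[\chi]$ and $[-\chi]$ belong to it \cite{bns}. Higher invariants $\Sigma^q(G;\Z)$ were defined by R.~Bieri and B.~Renz \cite{br}, and versions $\Sigma^q(X;\Z)$ for a finite complex $X$ by M.~Farber, R.~Geoghegan and D.~Sch\"utz \cite{fgs}.

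These sets are hard to compute, and so one looks for bounds. In 2010 S.~Papadima and A.~Suciu obtained one from homology with rank-one coefficients \cite{ps}. It was improved by Suciu \cite{su1}, using tropical varieties, and then by Yongqiang Liu and Yuan Liu \cite{ll}. Recently Yongqiang Liu and Suciu \cite{ls} strengthened it again by twisting with a linear representation, as one does for the Alexander polynomial of a knot.

We recall their bound in the form that we will use. A {\it valued field} is a field $\F$ with a non-Archimedean valuation $v:\F^\times\to\R$, possibly trivial. We allow ourselves to replace $\F$ by any valued extension. A representation $\s:G\to{\rm GL}_r\F$, of {\it rank} $r$, is {\it bounded} if the valuations of the entries of all the matrices $\s(g)$ have a common lower bound. Representations with finite image are bounded. An {\it integral} representation $G\to{\rm GL}_r\Z$ gives a bounded representation over every valued field, of any characteristic.

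\begin{definition}\label{detect}
Let $X$ be a finite connected complex with fundamental group $G$. A bounded representation $\s$ {\it detects} $[\chi]\in S(G)$ {\it in degree} $q$ if there is a homomorphism $\rho:G\to\F^\times$ such that $[v\circ\rho]=[\chi]$ and $H^i(X;\s\otimes\rho)\ne0$ for some $i\le q$.
\end{definition}

When no degree is mentioned we mean $q=1$. The condition then depends only on $G$.

\begin{remark}\label{dual}
The tropical varieties of \cite{ls} are defined with homology. Let $\bar\s(g)={}^t\s(g)^{-1}$ be the dual representation. The vector spaces $H_i(X;\s\otimes\rho)$ and $H^i(X;\bar\s\otimes\rho^{-1})$ are dual, and so the subset of $S(G)$ that \cite{ls} attaches to $\s$ is antipodal to the set detected by $\bar\s$. Dualizing preserves the properties of being bounded, integral, or of finite image. In degree 1 the sign is absorbed by the convention $\Sigma^1(X;\Z)=-\Sigma^1(G)$ of \cite{ls}. For integral $\s$, the tropical variety is taken over $\Z$. This amounts to using all valued fields at once (see \cite{bg} and \cite{ll}).
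\end{remark}

\begin{remark}
Suppose that $\chi:G\to\Z$ is onto and $\rho(g)=z^{\chi(g)}$. If $z$ is a root of the twisted Alexander polynomial of $(\s,\chi)$, then $H_1(G;\s\otimes\rho)\ne0$. Thus one of $[\pm\chi]$ is detected whenever that polynomial vanishes identically, or has a root of nonzero valuation.
\end{remark}

Liu and Suciu prove that a detected class never lies in $\Sigma^1(G)$, and they prove the corresponding statement in each degree. They also show that for a compact orientable 3-manifold with empty or toroidal boundary
\begin{equation}\label{sharp}
S(G)\setminus\Sigma^1(G)\ =\ \overline{\{\,[\chi] : [\chi]\ \hbox{is detected by an integral representation}\,\}}.
\end{equation}
Their proof rests on a vanishing theorem of S.~Friedl and S.~Vidussi \cite{fv}, and it needs only representations with finite image. The bound is also sharp for right-angled Artin groups \cite{ps}, for metabelian groups \cite{bg, ll} and for K\"ahler groups \cite{su2}. S.~Hughes and D.~Kielak \cite{hk} showed that twisted Alexander polynomials detect algebraic fibering of finitely presented groups in which every finitely generated subgroup is separable.

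Two questions are raised in Section 1.7 of \cite{ls}. For which spaces and degrees is the bound sharp, and in particular does (\ref{sharp}) always hold? Can integral representations with infinite image give a sharper bound than those with finite image?

A group can violate (\ref{sharp}) simply by having too few representations. If $L$ is a finitely presented infinite simple group, then $\Sigma^1(L*\Z)$ is empty, while every linear representation of $L*\Z$ factors through $\Z$. The real issue is whether (\ref{sharp}) holds for groups that have representations in abundance, such as subgroups of ${\rm GL}_N\Z$.

In Section \ref{examples} we give two families of examples. In the first, the complement of $\Sigma^1$ is a single point, which is detected by the standard representation of ${\rm SL}_n\Z$ and only by representations that contain it. In the second, the complement is a simplex, and nothing is detected.

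In Section \ref{prescribe} we combine the examples and transfer them to hyperbolic, virtually special groups. Theorem \ref{thm} prescribes both the complement of $\Sigma^1$ and the least rank needed to detect each of its points. It follows that (\ref{sharp}) can fail for such groups, and that infinite images do give sharper bounds. Both conclusions hold in every degree, for aspherical complexes. We do not characterize the groups that satisfy (\ref{sharp}), but we show that no algorithm can recognize them.

The use of affine actions over valued fields in this subject goes back to K.~Brown \cite{brown} and T.~Delzant \cite{delzant}. The transfer is by the construction of E.~Rips \cite{rips}. Applying it to groups without finite quotients is a device of M.~Bridson and F.~Grunewald \cite{brg}.

\section{Examples}\label{examples}

Let $\s:G\to{\rm GL}_r\F$ be bounded, and let $\rho:G\to\F^\times$ be a homomorphism with $\chi=v\circ\rho\ne0$. Write $V$ for $\F^r$ with the action $g\cdot x=\rho(g)\s(g)x$. A {\it cocycle} is a function $c:G\to V$ such that $c(gh)=c(g)+g\cdot c(h)$. Equivalently,
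\begin{equation}\label{affine}
\alpha(g)=\begin{pmatrix}\rho(g)\s(g)&c(g)\\0&1\end{pmatrix}
\end{equation}
is a representation of $G$. Since $\s$ is bounded,
$$\|x\|=\sup_{g\in G}\ \max_{i}\ e^{-v((\s(g)x)_i)}$$
is an ultrametric norm on $V$. It satisfies $\|g\cdot x\|=e^{-\chi(g)}\|x\|$.

\begin{lemma}\label{cocycle}
Fix $t\in G$ with $\chi(t)>0$. Then $H^0(G;V)=0$, and each class in $H^1(G;V)$ contains exactly one cocycle $c$ with $c(t)=0$. This cocycle
\begin{itemize}
\item[(i)] vanishes on the centralizer of $t$;
\item[(ii)] vanishes on any subgroup $L=tLt^{-1}$ on which it is bounded;
\item[(iii)] is bounded on any finitely generated subgroup of $\ker\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $t$ shrinks every nonzero vector. Hence $t-1$ is injective on $V$, and therefore invertible. This gives the first two claims. If $c(t)=0$, then
\begin{equation}\label{shift}
c(t^igt^j)=t^i\cdot c(g)\qquad(g\in G,\ i,j\in\Z).
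\end{equation}
When $g$ commutes with $t$ we get $c(g)=t\cdot c(g)$, which proves (i). In (ii), the number $R=\sup_{g\in L}\|c(g)\|$ satisfies $R=e^{-\chi(t)}R$, and so it is zero. Finally, $\ker\chi$ acts by isometries. Thus $\|c(gh)\|\le\max(\|c(g)\|,\|c(h)\|)$ and $\|c(g^{-1})\|=\|c(g)\|$ for $g,h\in\ker\chi$, which proves (iii).
\end{proof}

We call such a cocycle {\it normalized}. Its class is nonzero if and only if it is nonzero as a function.

\begin{remark}\label{bound}
The degree 1 case of the Liu--Suciu bound follows quickly. Assume that $[\chi]\in\Sigma^1(G)$, and let $M$ be the maximum of $\|c(s)\|$ over the generators and their inverses. If $\chi(g)\ge0$, then $\|c(gs)-c(g)\|\le M$. By connectedness and the ultrametric inequality, $\|c(g)\|\le M$ whenever $\chi(g)\ge0$. Now let $g$ and $i$ be arbitrary, and choose $j$ with $\chi(t^{-i}gt^j)\ge0$. Equation (\ref{shift}) gives $e^{i\chi(t)}\|c(g)\|\le M$. Letting $i\to\infty$, we find that $c=0$.
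\end{remark}

Throughout, $H$ denotes a free abelian group of rank $d\ge1$. Our examples are split extensions of $H$, and for these $\Sigma^1$ has a simple description.

\begin{lemma}\label{sigma}
Let $Q=K\rtimes H$, where $K$ is generated by the $H$-conjugates of a finitely generated subgroup $B$. Let $\chi:Q\to\R$ be nonzero, with $\chi(K)=0$. Then $[\chi]\in\Sigma^1(Q)$ if and only if $K$ is generated by the subgroups $hBh^{-1}$ with $h\in H$ and $\chi(h)\ge0$.
\end{lemma}

\begin{proof}
Generate $Q$ by a basis of $H$ together with generators of $B$. For each $k\in K$, the vertices $kh$ with $\chi(h)\ge0$ are connected to one another by edges coming from $H$. An edge labeled by $b\in B$ joins $kh$ to $k(hbh^{-1})h$. Hence $kh$ lies in the component of $1$ precisely when $k$ is in the subgroup described.
\end{proof}

Choose a basis $t_1,\dots,t_d$ of $H$, with dual basis $\chi_1,\dots,\chi_d$. Let $B$ be a finitely presented group with commuting injective endomorphisms $\phi_1,\dots,\phi_m$, where $1\le m\le d$. For $j>m$, let $\phi_j$ be the identity. Consider the finitely presented group
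\begin{equation}\label{block}
Q=\<\,B,\ H\mid t_jbt_j^{-1}=\phi_j(b),\ \ b\in B,\ 1\le j\le d\,\>.
\end{equation}
It has the form $K\rtimes H$, where $K$ is the direct limit of $B$ under $\phi_1\cdots\phi_m$. Thus $K$ is the union of the $H$-conjugates of $B$. We regard homomorphisms $H\to\R$ as defined on $Q$.

\begin{lemma}\label{cone}
If $\chi:H\to\R$ is not a nonnegative combination of $\chi_1,\dots,\chi_m$, then $[\chi]\in\Sigma^1(Q)$.
\end{lemma}

\begin{proof}
Either $\chi(t_j)<0$ for some $j\le m$, or $\chi(t_j)\ne0$ for some $j>m$. In both cases there is $s=t_j^{\pm1}$ with $\chi(s)>0$ and $B\subset sBs^{-1}$. Any conjugate $hBh^{-1}$ is then contained in $(hs^i)B(hs^i)^{-1}$, and $\chi(hs^i)\ge0$ for large $i$. Lemma \ref{sigma} applies.
\end{proof}

\begin{example}\label{ex1}
Let $n\ge1$ and $\Gamma={\rm SL}_n\Z$. In (\ref{block}) take $m=1$, $B=\Z^n\rtimes\Gamma$ and $\phi_1(x,\g)=(2x,\g)$. Then
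$$Q=A\rtimes(\Gamma\times H),\qquad A=\Z[1/2]^n,$$
where $h\in H$ acts on $A$ as multiplication by $2^{\chi_1(h)}$. The subgroup $A$ consists of commutators with $t_1$, and $\Gamma$ has finite abelianization. Hence $S(Q)=S(H)$.

Let $\s_n:Q\to\Gamma$ be the projection, and let $\rho(g)=2^{\chi_1(g)}$. The group $Q$ acts affinely on $\Q^n$, with $A$ acting by translations and with linear part $\s_n\otimes\rho$. There is no fixed point, and so $H^1(Q;\s_n\otimes\rho)\ne0$. Using the 2-adic valuation, we see that $\s_n$ detects $[\chi_1]$. By Remark \ref{bound} and Lemma \ref{cone},
$$S(Q)\setminus\Sigma^1(Q)=\{[\chi_1]\}.$$
\end{example}

\begin{prop}\label{rigid}
Let $Q$ be as in Example \ref{ex1}, and assume that a bounded representation $\s:Q\to{\rm GL}_r\F$ detects some class. Then $\F$ has characteristic $0$, and the restriction of $\s$ to $\Gamma$ contains the standard representation $\F^n$, twisted by a character of finite order. In particular $r\ge n$, and if $n\ge2$ the image of $\s$ is not virtually solvable.
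\end{prop}

\begin{proof}
The class must be $[\chi_1]$. Let $c$ be a nonzero cocycle with values in $V=\s\otimes\rho$, normalized at $t=t_1$. By Lemma \ref{cocycle}(i), it vanishes on $\Gamma\times H$. It is therefore nonzero on $A$, and by (ii) it is unbounded there. The group $A$ acts by isometries, and $lA$ has finite index in $A$ for every integer $l\ge1$. Consequently
\begin{equation}\label{unbounded}
c\ \hbox{is unbounded on}\ lA\ \hbox{for every}\ l\ge1.
\end{equation}
Note also that $\rho$ is trivial on $A$, and has finite order on $\Gamma$.

Let $\alpha$ be the representation (\ref{affine}). For $x\in A$, the matrix $\alpha(x)$ is conjugate to $\alpha(2x)=\alpha(x)^2$. Squaring thus permutes its eigenvalues, and each of them satisfies $\lambda^{2^j}=\lambda$ for some $1\le j\le r+1$. Put $l=\prod_{j=1}^{r+1}(2^j-1)$. Then $\alpha(x)$ is unipotent for all $x\in lA$.

If $\F$ has characteristic $p>0$, then $\alpha$ is trivial on $p^rlA$, contrary to (\ref{unbounded}). So the characteristic is $0$. The matrices $\alpha(x)$, $x\in lA$, commute, and hence $x\mapsto\log\alpha(x)$ is additive. It extends to a $\Q$-linear map on $\Q^n$. It follows that the entries of $\alpha(x)$ are polynomials, with coefficients in $\F$, in the coordinates of $x\in lA$. If $v(2)=0$, then these coordinates have nonnegative valuation, and again (\ref{unbounded}) is violated. Therefore $v(2)>0$.

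For $x\in lA$ and $j\ge0$ we have $\log\s(2^{-j}x)=2^{-j}\log\s(x)$. The left side is a fixed polynomial in $\s(2^{-j}x)$, and so it remains bounded as $j\to\infty$. This forces $\log\s(x)=0$. Hence $lA$ acts trivially on $V$, and the restriction of $c$ to $lA$ is additive. By (\ref{unbounded}) it extends to a nonzero $\F$-linear map $f:\F^n\to V$.

Since $c$ vanishes on $\Gamma$, we have $c(\g x\g^{-1})=\g\cdot c(x)$ for $\g\in\Gamma$. That is, $f$ is $\Gamma$-equivariant. The standard representation is irreducible, and so $f$ is injective. For the last assertion, recall that ${\rm SL}_n\Z$ contains a nonabelian free group when $n\ge2$.
\end{proof}

\begin{remark}
For $n\ge3$ the representation $\s_n$ is not conjugate to its dual. Indeed, the companion matrix of $z^3-z-1$ has trace $0$, while its inverse has trace $-1$. By Proposition \ref{rigid}, the dual $\bar\s_n$ detects nothing, although it has the same kernel and the same image as $\s_n$.
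\end{remark}

\begin{example}\label{ex2}
Let $\Z_2\subset\Q_2$ denote the 2-adic integers and numbers. The Brin--Thompson group $B=mV$ consists of the homeomorphisms of the Cantor cube $\Z_2^m$ that are given, on the boxes of some finite partition, by replacing initial binary digits in each coordinate \cite{brin1}. It is infinite, simple and finitely presented (\cite{cfp} for $m=1$, and \cite{brin2, hm} in general), and it fixes no point of $\Z_2^m$. Extend its action to $\Q_2^m$ by the identity.

For $j\le m$, let $t_j$ multiply the $j$th coordinate by 2, and let the remaining $t_j$ act trivially. Conjugation by $t_j$ is an injective endomorphism $\phi_j$ of $B$. We obtain a group $Q$ as in (\ref{block}), acting on $\Q_2^m$. Since $B$ is perfect, $S(Q)=S(H)$.
\end{example}

\begin{prop}\label{invisible}
For the group $Q$ of Example \ref{ex2}, the complement of $\Sigma^1(Q)$ is the simplex spanned by $[\chi_1],\dots,[\chi_m]$. No bounded representation of $Q$ detects any class.
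\end{prop}

\begin{proof}
Let $\chi$ be a nonzero, nonnegative combination of $\chi_1,\dots,\chi_m$, and consider the point $y=(1/2,\dots,1/2)$. The subgroup $hBh^{-1}$ moves $y$ if and only if $y\in h\Z_2^m$, that is, if and only if $\chi_j(h)\le-1$ for all $j\le m$. Such elements $h$ exist, and all of them have $\chi(h)<0$. By Lemma \ref{sigma}, $[\chi]\notin\Sigma^1(Q)$. Lemma \ref{cone} accounts for the other classes.

A finitely generated linear group is residually finite, by Malcev's theorem. Hence every linear representation of $B$ is trivial. Applying this to (\ref{affine}), we see that any cocycle vanishes on $K$. If it is normalized at an element of $H$, then it vanishes on $H$ as well.
\end{proof}

\section{Hyperbolic groups with prescribed invariants}\label{prescribe}

The next lemma is the Rips construction \cite{rips}, with two more relators that make the kernel perfect. This variation is well known, and we indicate the proof for completeness.

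\begin{lemma}\label{rips}
From a finite presentation of a group $Q$ one can compute a finite aspherical 2-complex $X$ and an exact sequence
$$1\to N\to G\to Q\to1,\qquad G=\pi_1(X),$$
in which $N$ is finitely generated and perfect, and $G$ is hyperbolic and virtually special. In particular, $G$ has a faithful integral representation.
\end{lemma}

\begin{proof}
Let $Q=\<x_i\mid r_j\>$, with the $r_j$ reduced. Add two generators $a,b$, and put
$$z_k=\prod_{j=k\mu+1}^{k\mu+\mu}a^jb^ja^{-j}b^{-j}\qquad(k=1,2,\dots).$$
List the words
$$r_j,\qquad x_iax_i^{-1},\quad x_i^{-1}ax_i,\quad x_ibx_i^{-1},\quad x_i^{-1}bx_i,\qquad a,\quad b$$
as $w_1,\dots,w_s$. Let $G$ have the relators $w_kz_k$, cyclically reduced, and let $X$ be the presentation complex. The subgroup $N=\<a,b\>$ is normal, with quotient $Q$. It is perfect because of the last two relators.

A syllable $a^{\pm j}$ or $b^{\pm j}$, together with the letters on either side of it, occurs at most once among the $z_k^{\pm1}$. Forming the relators alters only syllables at the ends of the $z_k$. So a piece involves a number of syllables that is bounded independently of $\mu$, and its length is $O(\mu)$. The relators have length at least $4\mu^2-2$. For large $\mu$, which can be found by trial, the presentation satisfies $C'(1/6)$ and no relator is a proper power. Then $X$ is aspherical and $G$ is hyperbolic. By a theorem of D.~Wise \cite{wise}, $G$ acts properly and cocompactly on a CAT(0) cube complex. By a theorem of I.~Agol \cite{agol}, it is virtually special, and hence it is linear over $\Z$ \cite{hw}.
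\end{proof}

Since $N$ is perfect, $G$ and $Q$ have the same homomorphisms to abelian groups. Thus $S(G)=S(Q)$. Although $G$ may have far more representations than $Q$, the new ones detect nothing more.

\begin{lemma}\label{transfer}
Let $N$ be a finitely generated, perfect, normal subgroup of a finitely generated group $G$, and let $Q=G/N$. Then $\Sigma^1(G)=\Sigma^1(Q)$. A bounded representation $\s$ of $G$ detects $[\chi]$ if and only if the representation $\s^N$ of $Q$ on its $N$-invariant vectors does.
\end{lemma}

\begin{proof}
Include generators of $N$ among those of $G$. The Cayley graph of $G$ maps onto that of $Q$, preserving $\chi$. Edges lift, and each coset of $N$ spans a connected subgraph on which $\chi$ is constant. This proves the first claim.

Any $\rho:G\to\F^\times$ is trivial on $N$. Let $c$ be a normalized cocycle with values in $V=\s\otimes\rho$. By parts (iii) and (ii) of Lemma \ref{cocycle}, it vanishes on $N$. For $u\in N$ and $g\in G$ we then have $c(gu)=c(g)$ and
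$$u\cdot c(g)=c(ug)=c(g\,g^{-1}ug)=c(g).$$
So $c$ is a normalized cocycle of $Q$ with values in $V^N=\s^N\otimes\rho$. Conversely, such a cocycle pulls back to $G$. Hence $H^1(G;V)\cong H^1(Q;V^N)$.
\end{proof}

A point of $S(H)$ is {\it rational} if it is represented by an element of $\Hom(H,\Z)$. A subset of $S(H)$ is {\it rational polyhedral} if it is the image of a finite union of closed convex cones, each spanned by finitely many such elements. The empty set and the whole sphere are allowed.

\begin{theorem}\label{thm}
Let $P\subset S(H)$ be rational polyhedral. Let $C\subset S(H)$ be a finite set of rational points, and assign a positive integer $n(\xi)$ to each $\xi\in C$. There is a finite aspherical 2-complex, whose fundamental group $G$ is hyperbolic and virtually special, and an epimorphism $G\to H$ identifying $S(G)$ with $S(H)$, such that the following hold.
\begin{itemize}
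\item[(a)] The complement of $\Sigma^1(G)$ is $P\cup C$.
\item[(b)] No bounded representation of $G$, over any valued field, detects a point outside $C$.
\item[(c)] Each $\xi\in C$ is detected by a representation $G\to{\rm SL}_{n(\xi)}\Z$. Every bounded representation that detects $\xi$ has rank at least $n(\xi)$. If $n(\xi)\ge2$, then its image is not virtually solvable, and in particular is infinite.
\end{itemize}
\end{theorem}

\begin{proof}
Every rational polyhedral cone is a finite union of cones, each spanned by part of a basis of $\Hom(H,\Z)$ (see Section 2.6 of \cite{fulton}). So $P$ is a finite union of simplices of the kind that occurs in Proposition \ref{invisible}. For each of them take the group of Example \ref{ex2}. For each $\xi\in C$ take the group of Example \ref{ex1}, with $n=n(\xi)$ and with the basis of $H$ chosen so that $[\chi_1]=\xi$. Call the resulting groups $Q_i=K_i\rtimes H$, $1\le i\le s$, and let $B_i\subset K_i$ be their base groups. Amalgamate them along $H$:
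$$Q=Q_1*_H\cdots*_HQ_s=(K_1*\cdots*K_s)\rtimes H.$$
(If $s=0$, put $Q=H$.) This group is finitely presented, it retracts onto each $Q_i$, and $S(Q)=S(H)$.

We first verify (a), (b) and (c) for $Q$. Apply Lemma \ref{sigma} with $B=B_1*\cdots*B_s$. A family of subgroups, one in each $K_i$, generates the free product if and only if each is the whole of $K_i$. Hence $\Sigma^1(Q)=\bigcap_i\Sigma^1(Q_i)$, which gives (a).

Assume that $\s$ detects $[\chi]$, and let $c$ be a nonzero cocycle, normalized at an element of $H$. Its restriction to some $Q_i$ is nonzero and normalized, and so the restriction of $\s$ to that $Q_i$ detects $[\chi]$. By Proposition \ref{invisible}, $Q_i$ is one of the groups from Example \ref{ex1}. Therefore $[\chi]$ is the corresponding point of $C$, and Proposition \ref{rigid} gives the stated restrictions on $\s$. In the other direction, compose $\s_{n(\xi)}$ with the retraction of $Q$ onto the factor belonging to $\xi$. The nonzero normalized cocycle pulls back, and so the composite detects $\xi$.

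Now let $G$ be obtained from $Q$ by Lemma \ref{rips}. For any bounded $\s$, the representation $\s^N$ is bounded, its rank is at most that of $\s$, and its image is a quotient of the image of $\s$. Lemma \ref{transfer} carries (a), (b) and (c) from $Q$ to $G$.
\end{proof}

Taking $H=\Z$, $P=S(H)$ and $C=\emptyset$, we get a negative answer to the first question of Liu and Suciu.

\begin{cor}\label{fail}
There is a hyperbolic, virtually special group $G$ with $b_1(G)=1$ for which the left side of (\ref{sharp}) is all of $S(G)$ and the right side is empty. Every twisted Alexander polynomial of $G$, over every field, is nonzero. For integral representations, all nonzero complex roots are algebraic units.
\end{cor}

\begin{proof}
Only the last two sentences need comment. A representation over a field $\F_0$ is bounded over $\F_0(z)$ with the $z$-adic valuation. If its polynomial vanished, then its dual would detect a point of $S(G)$. A nonzero algebraic number that is not a unit has nonzero valuation at some prime, and so a root of that kind would also give a detected point.
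\end{proof}

Taking instead $P=\emptyset$ and $C$ a single point, we get a positive answer to the second.

\begin{cor}\label{infinite}
For every $n\ge2$ there is a hyperbolic, virtually special group $G$ with $b_1(G)=1$ for which both sides of (\ref{sharp}) consist of one point. The point is detected by a representation in ${\rm SL}_n\Z$. Representations with finite image detect nothing, and neither do bounded representations of rank less than $n$.
\end{cor}

\begin{remark}
Nothing is gained in Corollary \ref{infinite} by passing to a finite cover and using all of its rank-one local systems. A character $\rho'$ of a finite-index subgroup, with $v\circ\rho'$ the restriction of $\chi$, induces a representation of the form $\s\otimes\rho$ in which $\s$ is bounded and has virtually abelian image. Shapiro's lemma and Theorem \ref{thm}(c) show that $H^1$ with coefficients in $\rho'$ vanishes.
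\end{remark}

The same phenomena occur in all degrees.

\begin{cor}\label{higher}
For every $q\ge1$ there are finite aspherical complexes $Y$ and $Y'$, with virtually special fundamental groups, that have the following properties.
\begin{itemize}
\item[(a)] A nonempty open subset of $S(\pi_1(Y))$, invariant under the antipodal map, is disjoint from $\Sigma^q(Y;\Z)$ and contains no point that is detected in degree $q$ by a bounded representation.
\item[(b)] A nonempty open subset of $S(\pi_1(Y'))$ is detected in degree $q$ by a single integral representation, and contains no point that is detected in degree $q$ by a representation with finite image.
\end{itemize}
\end{cor}

\begin{proof}
Let $G$ be the group of Corollary \ref{fail} for (a), and that of Corollary \ref{infinite} for (b). Multiply its 2-complex by $q-1$ copies of a wedge of two circles. The product is aspherical, with group $\pi=G\times F^{q-1}$, where $F$ is free of rank 2. Let $U\subset S(\pi)$ be the open set of classes that are nonzero on all $q$ factors.

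Let $V=\s\otimes\rho$, with $\s$ bounded and $[v\circ\rho]\in U$. If $q>1$, write $\pi=\pi'\times F$. We have $H^0(F;V)=0$ by Lemma \ref{cocycle}, and hence
$$H^i(\pi;V)\cong H^{i-1}(\pi';H^1(F;V)).$$
As a $\pi'$-module, $H^1(F;V)$ is a quotient of $V\oplus V$. So it has the form $\s'\otimes\rho$, where $\s'$ is bounded, and has finite image if $\s$ does. Repeating this, we obtain a representation $\s''$ of $G$ with the same properties such that
$$H^i(\pi;V)\cong H^{i-q+1}(G;\s''\otimes\rho).$$
If $\s$ detects a point of $U$ in degree $q$, then $\s''$ detects its restriction to $G$ in degree 1. This proves the assertions about undetected points.

In case (a), both $\Sigma^1(G)$ and $\Sigma^1(F)$ are empty. The product theorem of Bieri and Geoghegan \cite{bge} says that, over a field, the complement of $\Sigma^q$ of a product is the union over $i+j=q$ of the joins of the complements of $\Sigma^i$ and $\Sigma^j$ of the factors. In degree 1 the invariant does not depend on the coefficients. Hence $U$ is disjoint from $\Sigma^q(\pi;\Q)$, which contains $\Sigma^q(\pi;\Z)$. Since $Y$ is aspherical and $U=-U$, part (a) follows.

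In case (b), consider the open subset of $U$ whose restriction to $G$ is the detected point. Extend the 2-adic valuation to a field with value group $\R$. Any class in this subset is then $[v\circ\rho]$ for some $\rho$ that extends the detecting character of $G$. On each free factor $H^1(F;\rho)\ne0$, because the Euler characteristic is negative. By the K\"unneth formula, the representation $\pi\to G\to{\rm SL}_n\Z$ detects the class in degree $q$.
\end{proof}

\begin{cor}\label{undecidable}
No algorithm decides, given a finite presentation of a hyperbolic, virtually special group $G$ with $b_1(G)=1$, whether (\ref{sharp}) holds.
\end{cor}

\begin{proof}
Every finitely presented group embeds in one that has no nontrivial finite quotient \cite{bridson}. So there is such a group $L$ with unsolvable word problem. Given a word $w$ in its generators, the Adian--Rabin construction (Lemma 3.6 of \cite{miller}) produces a finite presentation of a group $L_w$ and a homomorphism $L\to L_w$. The homomorphism is injective if $w\ne1$, and $L_w$ is the normal closure of the image of $w$. Thus $L_w$ has no nontrivial finite quotient, and it is trivial exactly when $w=1$.

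Let $G_w$ be obtained from $L_w*\Z$ by Lemma \ref{rips}. As in the proof of Proposition \ref{invisible}, no bounded representation of $L_w*\Z$ detects any class. By Lemma \ref{sigma}, $\Sigma^1(L_w*\Z)$ is the whole sphere if $L_w$ is trivial, and is empty otherwise. Lemma \ref{transfer} now shows that (\ref{sharp}) holds for $G_w$ if and only if $w=1$.
\end{proof}

\end{document}
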